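# PIVOT-MINORS OF GRAPHS OF LARGE LINEAR RANK-WIDTH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a complete binary tree. We show that every graph of sufficiently large linear rank-width has a pivot-minor isomorphic to the 1-subdivision of $B$ or to the line graph of $B$. This proves the conjecture of Dabrowski, Dross, Jeong, Kanté, Kwon, Oum and Paulusma that excluding a caterpillar as a pivot-minor bounds linear rank-width, and it strengthens a theorem of Choi and Oum on vertex-minors. The proof adapts the cascades of Dang and Thomas to the cut-rank function.

## 1 Introduction

Graphs are finite and simple unless stated otherwise, and all linear algebra is over $GF(2)$. We write $A[X,Y]$ for the submatrix of $A$ with rows $X$ and columns $Y$, and $A[X]$ for $A[X,X]$. *Local complementation* at a vertex complements the subgraph induced by its neighbors. *Pivoting* an edge $uv$ means locally complementing at $u$, $v$ and $u$ in turn. A *vertex-minor* is obtained by local complementations and vertex deletions, and a *pivot-minor* by pivots and vertex deletions.

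Let $G$ have vertex-set $V$ and adjacency matrix $A$. The *cut-rank* of $X\subseteq V$ is $\rho(X)=\operatorname{rank}A[X,V-X]$. It is symmetric, submodular and invariant under local complementation [15]. The *rank-width* of $G$ is the least $w$ for which some subcubic tree with leaf set $V$ has each edge splitting $V$ into sets of cut-rank at most $w$. The *linear rank-width* is the least $w$ for which $V$ has an ordering whose initial segments have cut-rank at most $w$.

Robertson and Seymour [17] showed that excluding a forest as a minor bounds path-width. Dang and Thomas [8] proved a version with two outcomes; another proof is in [12].

**Theorem 1.1.** *If $P$ becomes a forest after deleting one vertex and $Q$ is outerplanar, then the 2-connected graphs with neither $P$ nor $Q$ as a minor have bounded path-width.*

For linear rank-width, Choi and Oum [6] recently proved a conjecture of Kanté and Kwon [13]:

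**Theorem 1.2.** *For every tree $F$, the graphs with no vertex-minor isomorphic to $F$ have bounded linear rank-width.*

Their proof uses the grid theorem for vertex-minors [11] and a theorem of Bojańczyk and Ohlmann [3] on graphs of bounded rank-width.

Dabrowski et al. [7] showed that Theorem 1.2 fails for pivot-minors whenever $F$ is not a caterpillar, and conjectured that it holds for all caterpillars. They verified this for caterpillars on at most four vertices, and within the class of distance-hereditary graphs. Our main result determines the unavoidable pivot-minors. Let $CT_t$ be the complete binary tree of height $t$, let $\mathcal S_t$ be obtained from it by subdividing every edge once, and let $\mathcal L_t$ be the line graph of $CT_t$.

**Theorem 1.3.** *For every integer $t\ge1$ there is an integer $p$ such that every graph of linear rank-width at least $p$ has a pivot-minor isomorphic to $\mathcal S_t$ or $\mathcal L_t$.*

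Theorem 1.3 implies Theorem 1.2. Take an induced subgraph of $\mathcal L_t$ consisting of triangles joined by long paths in the pattern of a binary tree. In each triangle, locally complement at one vertex and delete it. A subdivided binary tree remains, and every tree is a vertex-minor of a large such tree [13]. Since trees have unbounded linear rank-width [1], so do both families in Theorem 1.3.

For graphs of bounded rank-width we follow the idea of Dang and Thomas. They find a *cascade*, a branching family of linked separations of equal order. They make it injective, use an extremal choice to exclude branching that is only an artifact of the decomposition, and then analyze the linkages. Properties (C1)–(C3) below play these roles for cut-rank.

Large rank-width is a separate difficulty. The proofs of Theorems 1.1 and 1.2 dispose of large width by a grid theorem. The corresponding statement for pivot-minors was conjectured by Oum [16], and we do not assume it. We borrow from [11] the plan of enlarging a family of coupled sequences. The main linking lemma of [11] fails for pivot-minors, as its authors point out, but we show that an obstruction to linking enlarges the family as well. Both parts of the proof use ultraproducts, so we obtain no explicit bound on $p$.

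Every caterpillar is a pivot-minor of a path [14], so the following consequence contains the conjecture of [7].

**Theorem 1.4.** *The graphs with no pivot-minor isomorphic to a graph $H$ have bounded linear rank-width if and only if $H$ is isomorphic to a pivot-minor of a path.*

Section 2 derives Theorem 1.4. Section 3 reviews isotropic systems, and Section 4 finds our two graphs in the system of a tree. Sections 5 and 6 treat bounded rank-width. Section 7 introduces templates and bounds their order, Section 8 shows how to increase that order, and Section 9 completes the proof.

## 2 Proof of Theorem 1.4

**Lemma 2.1.** *Every connected bipartite pivot-minor $H$ of $\mathcal L_t$ has linear rank-width at most one.*

*Proof.* The edge set of a branch of $CT_t$ at a vertex has cut-rank at most one in $\mathcal L_t$. If $V(H)$ lies on a path of $CT_t$, we order it along that path. Otherwise some vertex has three branches $E_1,E_2,E_3$ that all meet $V(H)$.

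Call a triangle *transversal* if it meets each $E_i$. Suppose that a graph obtained from $\mathcal L_t$ by pivots has a transversal triangle, and let $F_i$ be the set of vertices of $E_i$ with a neighbor outside $E_i$. Since $\rho(E_i)\le1$, the sets $F_i$ are pairwise complete to each other.

Pivoting an edge $uv$ leaves a transversal triangle. If $u\in F_1$ and $v\in F_2$, then $uvw$ remains a triangle for $w\in F_3$. If $u,v\in E_1-F_1$, no adjacency involving $E_2\cup E_3$ changes. If $u\in F_1$ and $v\in E_1$, then afterwards $v$, $F_2$ and $F_3$ are pairwise complete.

Thus $H$ is an induced subgraph of a graph with a transversal triangle. Being connected, it meets each $F_i$, and so it is not bipartite. ∎

*Proof of Theorem 1.4, assuming Theorem 1.3.* Both $\mathcal S_t$ and $\mathcal L_t$ have long induced paths when $t$ is large, which gives the "if" part. Conversely, both families have unbounded linear rank-width, so $H$ is a pivot-minor of some $\mathcal S_t$ and some $\mathcal L_t$. Pivots preserve bipartiteness. Hence $H$ is bipartite, and has linear rank-width at most one by Lemma 2.1. Kwon and Oum [14] proved that such graphs are pivot-minors of paths. ∎

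## 3 Isotropic Systems

We use Bouchet's isotropic systems [4], with a marking that records the operations allowed for pivot-minors.

Let $V$ be a finite set. For each $v\in V$ let $K_v$ be a two-dimensional space, two of whose three nonzero vectors are declared *legal*. On $\bigoplus K_v$ let $\langle x,y\rangle$ be the parity of the number of $v$ for which $x_v,y_v$ are distinct and nonzero. A *system* is a subspace $L$ of dimension $|V|$ on which this bilinear form vanishes. Let $L_X$ consist of the vectors of $L$ supported in $X$, and put $\rho(X)=|X|-\dim L_X$.

A *frame* is a choice of bases $(e_v,f_v)$ of the spaces $K_v$ such that $L$ contains no nonzero combination of the $e_v$. Then $L$ has a unique basis of *rows*
$$g_v=f_v+\sum_w A(v,w)e_w\qquad(v\in V).$$
The matrix $A$ is symmetric, and $\rho(X)=\operatorname{rank}A[X,V-X]$. Its off-diagonal entries define the *graph* of the frame. Replacing $f_v$ by $e_v+f_v$ changes only $A(v,v)$. The frame is *legal* at $v$ if $e_v$ and $f_v$ are legal, and legal if this holds for all $v$. We identify a graph with the system having its adjacency matrix in a legal frame.

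For any square matrix $A$ with $A[C]$ nonsingular, exchanging $x_v$ and $y_v$ for all $v\in C$ turns the subspace $\{(x,y):y=Ax\}$ into that of another matrix, the *principal pivot* $A*C$. Its restriction to the complement $D$ of $C$ is the Schur complement $A[D]+A[D,C]A[C]^{-1}A[C,D]$. If $A$ is the matrix of a legal frame, then the matrices of all legal frames are its principal pivots. For a graph these are exactly the results of sequences of edge pivots (see [6, Corollary 2.4]).

Let $D\subseteq V$, and let $x_v\in K_v$ be nonzero for $v\in D$. A vector $y$ is *compatible* with $x$ if $y_v\in\{0,x_v\}$ for all $v\in D$. The restrictions to $V-D$ of the compatible vectors of $L$ form a system, obtained by *removing $D$ along $x$*. Elements can be removed one at a time, in any order. If all $x_v$ are legal, the result is a *minor* of $L$.

**Lemma 3.1.** *Let $L'$ be obtained by removing $D$ along $x$, where $L$ contains no nonzero combination of the $x_v$. Then every frame of $L'$ extends to a frame of $L$ with $e_v=x_v$ on $D$, and the matrix of $L'$ is obtained from that of $L$ by deleting $D$. Every minor arises from legal vectors $x_v$ with this property.*

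*Proof.* A vector of $L$ spanned by the $e_v$ is compatible and restricts to zero in $L'$, so it is zero. The rows $g_v$ with $v\notin D$ restrict to the rows of $L'$. For the last assertion, remove one element at a time. If $x_v$ belongs to the current system, then all three removals of $v$ agree, and we use the other legal vector instead. ∎

Thus legal frames exist, minors correspond to principal submatrices in legal frames, and the minors of the system of a graph are its pivot-minors.

For disjoint sets $S,T$, let $\kappa(S,T)$ be the minimum of $\rho(Z)$ over $S\subseteq Z\subseteq V-T$. The next lemma is Oum's linking theorem [15]. We include a proof for systems.

**Lemma 3.2.** *For $v\notin S\cup T$, at most one of the three removals of $v$ decreases $\kappa(S,T)$. Consequently some legal frame has $\operatorname{rank}A[S,T]=\kappa(S,T)$.*

*Proof.* Suppose that removal along $x$ decreases $\kappa(S,T)$, as witnessed by $Z$. Then $Z$ and $Z+v$ attain the minimum in $L$, and some $y\in L_{V-Z}$ has $y_v=x$. Let $x',Z',y'$ be another such triple. By submodularity $Z\cap Z'$ and $(Z\cap Z')+v$ attain the minimum. Hence some $u\in L_{(Z\cap Z')+v}$ has $u_v\ne0$. Orthogonality to $y$ and $y'$ gives $x=u_v=x'$. The consequence follows from Lemma 3.1. ∎

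The *distance* between two systems in the same space is $|V|-\dim(L\cap L')$. It bounds the difference of their cut-rank functions, and in a common frame it equals $\operatorname{rank}(A+A')$. Removing $v$ along $x$ amounts to replacing $L$ by $(L\cap x^\perp)+\langle x\rangle$, so performing the same removals in both systems does not increase their distance. A vertex-minor version of the next lemma appears in [5].

**Lemma 3.3.** *For every graph $H$ and integer $p$ there is an integer $n$ such that if $L$ has the disjoint union $nH$ as a minor, then every system $L'$ within distance $p$ of $L$ has $H$ as a minor.*

*Proof.* We may assume that $L=nH$. Choose a linear map $\sigma:L\to GF(2)^p$ with kernel $L\cap L'$. For large $n$ there are distinct copies $H_0$ and $H_v$ $(v\in V(H_0))$ of $H$ on whose corresponding rows $\sigma$ agrees. Let $v'$ be the copy of $v$ in $H_v$. Then $g_v+g_{v'}\in L'$. Remove each $v'$ from $L'$ along $f_{v'}$, and every other $w\notin V(H_0)$ along $e_w$. The resulting minor contains $g_v$ for all $v\in V(H_0)$, and hence is $H_0$. ∎

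## 4 Systems of Trees

In this section we show that it suffices to find a large tree in a frame that need not be legal. Every rooted tree is a *0-tree*. A rooted tree is an *$(h+1)$-tree* if some vertex has five children whose subtrees are $h$-trees.

**Lemma 4.1.** *For every $t$ there is an $h$ such that, if the graph of some frame of $L$ is an $h$-tree, then $L$ has $\mathcal S_t$ or $\mathcal L_t$ as a minor.*

*Proof.* We use frames with zero diagonal. Call $v$ *plain*, *looped* or *bad* according as its illegal vector is $e_v+f_v$, $f_v$ or $e_v$. The following moves are available.

- Locally complement at $v$. This is the change of frame adding $f_v$ to $e_v$, and $e_u$ to $f_u$ for each neighbor $u$. It exchanges plain and bad at $v$, and exchanges plain and looped at each neighbor.
- Pivot $uv$. This exchanges looped and bad at $u$ and $v$.
- Delete a vertex that is not bad.

To *smooth* a vertex that is not plain is to locally complement there and delete it. In particular we can prune leaves freely without changing which other vertices are bad. We must reach $\mathcal S_t$ or $\mathcal L_t$ with all vertices plain.

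All heights below tend to infinity with $h$. We use the standard fact that a 2-colored subdivision of a tall complete $n$-ary tree contains a subdivision of a tall complete $n$-ary tree whose branch vertices, leaves included, have the same color.

Start with a subdivided complete 5-ary tree and smooth its bad subdividing vertices. Now work downwards. If a bad vertex $v$ has a bad child $c$, prune the descendants of $c$, pivot $vc$ and delete $v$. Then $c$ takes the place of $v$ and is not bad. We obtain a subdivided 4-ary tree with no two bad vertices adjacent. Apply the coloring fact, smooth the bad subdividing vertices, and trim the bottom. Now either no vertex is bad, or the bad vertices are exactly the internal branch vertices, and they are pairwise nonadjacent.

We need one observation about graphs without bad vertices.

$(*)$ *If a connected induced subgraph $B$ contains a looped vertex and attaches to the rest only through $c\in V(B)$, then we can remove $B-c$ so that $c$ is looped and the rest is unchanged.*

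Indeed, keep only a shortest path in $B$ from $c$ to a looped vertex, and smooth its vertices other than $c$, starting from the far end.

**Case 1: no vertex is bad.** It is enough to have a subdivided ternary tree, of height $2s$ say. If the subtree at some branch vertex of level $s$ is entirely plain, keep that subtree. Otherwise take a subdivided binary subtree $F_0$ on the levels $0,\dots,s-1$. Each of its branch vertices has a spare branch containing a looped vertex. Smooth looped subdividing vertices of $F_0$ until none remains. At each looped branch vertex, use $(*)$ to create a looped leaf, and smooth that leaf. Then delete everything outside $F_0$.

Either way we obtain a plain subdivided binary tree. By the coloring fact we may assume that all its branch vertices are on one side of its bipartition. If $x$ has exactly two neighbors $y,z$, which are nonadjacent and have no other common neighbor, then pivoting $xy$ and deleting $x,y$ has the effect of deleting $x$ and identifying $y$ with $z$. Shortening paths in this way gives $\mathcal S_t$.

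**Case 2: the internal branch vertices are bad.** Smooth them all. We obtain cliques joined by paths, possibly of length zero, in the pattern of a 4-ary tree. No vertex is bad.

Suppose that every clique of the middle level has a looped vertex in or below it. At each higher clique that we retain, use $(*)$ to reduce one branch to its clique vertex $c$, now looped. Local complementation at $c$ turns the clique into a star and creates no bad vertex. This produces a subdivided ternary tree, and Case 1 applies.

Otherwise we have plain triangles joined by paths in the pattern of a binary tree. Keep a binary pattern that branches only at every third level. Each of its connecting paths passes through two other triangles. Let the second be $pcc'$, where the path visits $p$ and then $c$. If the path has odd length, retain $c'$, pivot $pc'$, and delete $p,c'$. This shortens it by one. All connecting paths now have even length, and we shorten them to length zero as in Case 1. The result contains $\mathcal L_t$. ∎

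## 5 Cascades

The main result of this section, Theorem 5.3, provides our version of a cascade.

Fix a nonprincipal ultrafilter on the positive integers. A *limit* graph, system, set or integer is a sequence of finite ones, considered up to equality almost everywhere. A limit integer is *finite* if it is almost everywhere constant, and *infinite* otherwise. In a limit system all sets, sequences, vectors and frames are understood to be limits. By Łoś's theorem, results about finite objects apply to them. In particular, extremal choices can be made coordinatewise.

A limit system is *tame* if, for some finite $t$, it has neither $\mathcal S_t$ nor $\mathcal L_t$ as a minor. Large members of either family contain many disjoint copies of a given member as an induced subgraph. Hence, by Lemma 3.3, every system at finite distance from a tame system is tame.

The *width* of $X\subseteq V$ is the minimum, over orderings of $X$, of the largest cut-rank of an initial segment. We call $X$ *big* if $\rho(X)$ is finite and its width is infinite. By submodularity, a superset of a big set is big provided its cut-rank is finite. Systems at finite distance have the same big sets.

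**Lemma 5.1.** *Let $X_0\subseteq\dots\subseteq X_m$ have cut-rank at most a finite number $c$, where $m$ may be infinite. If $X_m-X_0$ is big, then so is some $X_i-X_{i-1}$.*

*Proof.* The differences have cut-rank at most $2c$. Concatenating their optimal orderings shows that the width of $X_m-X_0$ exceeds their largest width by at most $2c$. ∎

**Lemma 5.2.** *In a limit system of finite rank-width $w$, every big set $X$ contains two disjoint big sets of cut-rank at most $2w$.*

*Proof.* Root a tree witnessing the rank-width, and let $Y_s$ be the set of leaves below a node $s$. Suppose that $X\cap Y_s$ is big. Walk down from $s$, always choosing a child $s'$ for which $X\cap Y_{s'}$ has the larger width. By Lemma 5.1 some rejected child gives a big set, and hence so does its sibling. Repeating, we find any finite number of disjoint sets $Y_s$ with $X\cap Y_s$ big.

Fix a frame, and choose a set $F\subseteq X$ of $\rho(X)$ rows spanning the rows of $A[X,V-X]$. Two of our sets $Y_s$ avoid $F$, and for each of them
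$$\rho(X\cap Y_s)\le\rho(Y_s)+\operatorname{rank}A[F,Y_s-X]\le2w.\qquad∎$$

**Theorem 5.3.** *Suppose that some tame limit system has finite rank-width and infinite linear rank-width. Then there are a tame limit system $L$, a big set $U$ and a finite $k\ge1$ with the following properties, where a set is called* tight *if it is a big subset of $U$ of cut-rank $k$.*

- *(C1) Every big subset of $U$ has cut-rank at least $k$ and contains two disjoint tight sets.*
- *(C2) Every big $R\subseteq U$ contains a tight set $Y$ with $L_{Y\cup(V-R)}=L_Y+L_{V-R}$.*
- *(C3) Every big subset of $U$ contains tight sets $X'\subseteq X$ such that $X-X'$ is big and $\rho(Z)>k$ whenever $X'\subsetneq Z\subsetneq X$.*

Property (C2) corresponds to injectivity in [8], and (C3) takes the place of the condition (W7) of that paper.

*Proof.* Choose a system $L$ at finite distance from the given one, a big set $U$ and a finite $k$ such that every big subset of $U$ contains a big set of cut-rank at most $k$. Do this with $k$ minimum. Lemma 5.2 shows that a choice exists. By minimality, some big subset of $U$ contains no big set of cut-rank less than $k$. Replace $U$ by that subset. Now (C1) follows from Lemma 5.2.

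If $k=0$, then a tight set is a union of components of the graph of a frame, and one of these components is big by Lemma 5.1. It cannot contain two disjoint nonempty sets of cut-rank zero, contrary to (C1). Thus $k\ge1$.

To prove (C2), for big $Y\subseteq R$ let $C(Y)$ be the projection of $L_{Y\cup(V-R)}$ to $V-R$. It contains $L_{V-R}$ with codimension at most $2\rho(R)$. Choose $Y$ minimizing this codimension. Then $C(Y')=C(Y)$ for all big $Y'\subseteq Y$, so we may take $Y$ tight.

Suppose that there is $y\in C(Y)-L$, and put $L'=(L\cap y^\perp)+\langle y\rangle$. This system is at distance one from $L$. For every big $Y'\subseteq Y$ there is a vector $y'\notin L$, supported in $Y'$, with $y+y'\in L$. Both $y+y'$ and $L_{Y'}$ are orthogonal to $y$, so $L'$ contains $y'$ and $L_{Y'}$. Hence every big subset of $Y$ has smaller cut-rank in $L'$ than in $L$, contrary to the choice of $k$. This proves (C2).

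For (C3), use (C1) to choose tight sets $X_0\subseteq X_1$ with $X_1-X_0$ big. Apply Lemma 5.1 to a maximal chain of sets of cut-rank $k$ from $X_0$ to $X_1$. ∎

## 6 Taming Linkages

The main result of this section is Theorem 6.2, the case of bounded rank-width. Until then, let $L,U,k$ be as in Theorem 5.3.

Let $X'\subseteq X$ be tight. A *linkage* of $X-X'$ is a family of nonzero vectors $(x_v:v\in X-X')$ such that every compatible vector of $L_X$ belongs to $L_{X'}$. Clearly the union of linkages of consecutive differences in a chain is a linkage.

By Lemma 3.1, every linkage extends to a frame that is legal outside $X-X'$. The vectors $e_v$ of a frame form a linkage if and only if
$$\operatorname{rank}A[X',V-X]=k.$$
Indeed, both conditions say that every row dependency of $A[X',V-X]$ is also a row dependency of $A[X',V-X']$. By (C1) we have $\kappa(X',V-X)=k$, so legal linkages exist by Lemma 3.2.

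A rooted tree $F$ with $V(F)\subseteq X-X'$ *hangs* in $X-X'$ if there is a frame, legal outside $V(F)$, such that

- $\operatorname{rank}A[X',V-X]=k$,
- $F$ is an induced subgraph of the graph of the frame, and
- the root of $F$, and no other vertex of $F$, has a neighbor outside $X-X'$.

**Lemma 6.1.** *For every finite $h$, every big subset of $U$ contains tight sets $X'\subseteq X$ such that an $h$-tree hangs in $X-X'$.*

*Proof.* Choose $X',X$ by (C3), and put $R=X-X'$. Since $\rho(R)\ge k\ge1$, any legal linkage shows that a single vertex hangs in $R$. We assume the lemma for $h$ and construct an $(h+1)$-tree hanging in $R$.

Choose $Y_0\subseteq R$ by (C2). By induction there is an arbitrarily long finite chain of tight sets $Y_0\supseteq\dots\supseteq Y_m$ such that an $h$-tree hangs in $R_i=Y_{i-1}-Y_i$ for every even $i$. Choose a legal linkage of each $R_i$. For even $i$ we make it agree with the witnessing frame outside the tree. This is possible by Lemmas 3.1 and 3.2, applied after removing the other elements of $R_i$.

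The union of these linkages extends to a legal frame $(e_v,f_v)$, with matrix $A$. Choose $P\subseteq Y_m$ and $Q\subseteq V-Y_0$ of size $k$ with $A[P,Q]$ nonsingular. Then
$$A(u,v)=A[u,Q]\,A[P,Q]^{-1}A[P,v]\qquad(u\in Y_i,\ v\notin Y_i).\tag{1}$$
The *label* of $u$ is $A[u,P\cup Q]$. A hanging tree has cut-rank one once the rest of its set $R_i$ is deleted. So, by (1), exactly one nonzero label occurs on it.

For $Z\subseteq Y_i$ with $\operatorname{rank}A[Z,Y_i-Z]\le k$, label the rows and columns of this matrix, and discard repetitions of labeled rows and of labeled columns. The *profile* of $Y_i$ is the set of labeled matrices so obtained, up to permutation. Only finitely many profiles are possible.

For large $m$ there are even indices $i_1<\dots<i_7$ such that the corresponding trees have the same nonzero label and the sets $Y_{i_j-1}$ have the same profile. Put $Y=Y_{i_1-1}$ and $Y'=Y_{i_7-1}$. Let $F_1,\dots,F_5$ be the first five trees, with roots $r_1,\dots,r_5$, and let $r$ be a vertex of the sixth with nonzero label. Let $F$ be the abstract tree with root $r$ obtained by joining $r$ to $r_1,\dots,r_5$, and put $T=V(F)$.

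Let $L_1$ be the minor given by deleting $(Y-Y')-T$ from $A$, and let $L_2$ be given by deleting all of $Y-Y'$. Write $V_j$ and $\rho_j$ for the ground set and cut-rank function of $L_j$. By (1), $\rho_1(T)=1$. A vector of $L_1$ supported in $Y_0\cup(V-R)$ lifts to such a vector of $L$, which splits by (C2). Hence
$$\rho_1(J\cup J')=\rho_1(J)+\rho(J')\qquad(J\subseteq Y_0\cap V_1,\ J'\subseteq V-R).\tag{2}$$

**Claim 6.1.1.** *There are nonzero vectors $d_v\in K_v$ $(v\in T)$ such that for each $v\in T-r$ the system $L_1$ contains a vector*
$$b_v=d'_v+\sum_{w\in N_F(v)}d_w,\qquad d'_v\in K_v-\{0,d_v\}.$$

On $F_j$, let $d_v$ be the first basis vector of the witnessing frame. The rows of that frame supply $b_v$ for $v\in V(F_j)-r_j$.

To find $b_{r_j}$, choose $s\in V(F_j)$ with nonzero label, and let $y$ be the sum of the rows of $L_1$ at $s$ and $r$ in our legal frame. By (1), $y$ is supported in $V(F_j)+r$. Its component $f_r+(A(r,r)+A(s,r))e_r$ at $r$ is nonzero and independent of $j$. Call this component $d_r$.

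By adding vectors $b_v$ we may assume that $y_v\in\{0,d_v\}$ for all $v\in V(F_j)-r_j$. Suppose that this also holds at $r_j$. Then $y$ lifts to a vector of $L_Y$ compatible with a linkage of $Y-Y_{i_6-1}$, namely $d$ on $F_j$ and $e$ elsewhere. So $y$ vanishes on $F_j$, and $d_r\in L_1$. This is impossible, because $r$ has a neighbor in $P\cup Q$.

Thus $y_{r_j}\notin\{0,d_{r_j}\}$. For $v\in V(F_j)-r_j$, the equation $\langle y,b_v\rangle=0$ now says that $y_v=d_v$ exactly when $v$ is a child of $r_j$. We may therefore take $b_{r_j}=y$. This proves the claim.

**Claim 6.1.2.** *If $X'\subseteq Z\subseteq X\cap V_2$ and $\rho_2(Z)\le k$, then $Z=X'$ or $Z=X\cap V_2$.*

Since $Y$ and $Y'$ have the same profile, we can replace $Z\cap Y'$ by a subset of $Y$ giving the same reduced labeled matrix. By (1), the resulting set has cut-rank $\rho_2(Z)$ in $L$. By (C3) it is $X'$ or $X$. The reduced matrix records whether its row set or column set is empty, so the claim follows.

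Since $\rho_1(T)=1$, the $|T|-1$ independent vectors $b_v$ span $(L_1)_T$. Hence $L_1$ contains no nonzero combination of the $d_v$. Let $L_3$ be obtained from $L_1$ by removing $T$ along $d$.

**Claim 6.1.3.** *In $L_3$ we have $\kappa(X',V-X)=k$.*

Suppose that $X'\subseteq Z\subseteq X\cap V_2$ and $\rho_3(Z)<k$. By Lemma 3.1 and $\rho_1(T)=1$, both $\rho_1(Z)$ and $\rho_1(Z\cup T)$ are at most $k$. Thus $\rho_2(Z)\le k$, and Claim 6.1.2 applies. But (2) gives
$$\rho_1(X'\cup T)=k+1=\rho_1(T\cup(V-X)),$$
which excludes both of its alternatives. This proves the claim.

By Lemma 3.2, $L_3$ has a legal frame with rank $k$ between $X'$ and $V-X$. Extend it to $L_1$ using $d$, and then to $L$ using $e$. In the frame of $L_1$ the vectors $b_v$ are rows. So $F$ is induced, and only $r$ has neighbors in $V_1-T$.

Let $C$ be the component containing $T$ in the graph of this frame of $L_1$. If $C\subseteq R$, then Claim 6.1.2 applied to $X'\cup(C-T)$ gives $C=T$ or $C=R\cap V_1$. Neither set has cut-rank zero, since $\rho_1(T)=1$ and, by (2), $\rho_1(R\cap V_1)=\rho(R)$. Hence there is a path in this graph from $r$ to $V-R$. Take a shortest one, add its vertices in $R$ to $F$, and make the last of them the root. This $(h+1)$-tree hangs in $R$. ∎

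**Theorem 6.2.** *For all $t$ and $w$, the graphs of rank-width at most $w$ with neither $\mathcal S_t$ nor $\mathcal L_t$ as a pivot-minor have bounded linear rank-width.*

*Proof.* Otherwise a limit of counterexamples satisfies the hypothesis of Theorem 5.3. Deleting everything outside a hanging tree gives a minor of $L$, because the frame is legal there. Lemmas 6.1 and 4.1 now contradict the tameness of $L$. ∎

## 7 Templates

In this section we introduce templates, and prove in Theorem 7.5 that connected templates in a tame limit graph have bounded order.

A square matrix is *stepped* if its $(i,j)$ entry depends only on whether $i<j$, $i=j$ or $i>j$, and these three values are not all equal. Adding a constant to all entries makes it triangular with unit diagonal. So a stepped $n\times n$ matrix has rank at least $n-1$. We use the following result of Ding, Oporowski, Oxley and Vertigan [10, Theorem 2.3].

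**Lemma 7.1.** *For every $n$, a binary matrix with sufficiently many distinct rows has an $n\times n$ submatrix that is stepped after permuting its rows and columns.*

Fix a limit graph and a legal frame with matrix $A$. A *sequence* will mean a sequence of distinct vertices of infinite length. Consider a finite family $I$ of sequences with a common index set. It is *homogeneous* if the sequences are disjoint and, for $a,b\in I$, the entry $A(a_i,b_j)$ depends only on $a,b$ and the relative order of $i,j$. By Ramsey's theorem, every finite family becomes homogeneous after passing to an infinite set of indices and identifying equal sequences. We do this without further mention.

For a homogeneous family and $i<j$, define $I\times I$ matrices
$$M(a,b)=A(a_i,b_j),\qquad N(a,b)=A(a_i,b_i)+A(a_i,b_j),\qquad \Omega=N+N^T=M+M^T.$$
We call $N$ the *template* of the family. A matrix *occurs* if it is such a template in some legal frame. Its *order* is $\operatorname{rank}\Omega$, which is even. We also regard $\Omega$ as a graph on $I$.

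Two sequences $a,b$, possibly equal, are *coupled* if $N(a,b)=1$ or $N(b,a)=1$. Their matrix $(A(a_i,b_j))$ is then stepped, and otherwise it is constant. The template is *connected* if the graph of coupled pairs is connected. By Lemma 7.1 and the Erdős–Szekeres theorem, if the rows $A[a_i,Z]$ are distinct, then a subsequence of $a$ is coupled with a sequence in $Z$.

Let $N^{(q)}$ be the $q\times q$ block matrix with $N$ on the diagonal, $\Omega$ below it and zero above it.

**Lemma 7.2.** *If $N$ occurs, then so do $N^T$, every $N^{(q)}$, and all principal submatrices and principal pivots of $N$.*

*Proof.* For the first three, reverse the indices, group them into consecutive $q$-tuples, or discard sequences.

Now let $N[C]$ be nonsingular. Let $Z$ be the set of all terms of the family, and let $\widetilde C$ be the set of terms of the sequences in $C$. Define $B(a_i,b_j)=A(a_i,b_j)+M(a,b)$. This matrix differs from $A[Z]$ by finite rank, and is block lower triangular with diagonal blocks $N$. Hence $B*\widetilde C$ is block lower triangular with diagonal blocks $N*C$.

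The symmetric matrix $A[\widetilde C]$ has finite corank. So $A[C']$ is nonsingular for some $C'\subseteq\widetilde C$ with $\widetilde C-C'$ finite. By the description of pivots as coordinate exchanges, $(A*C')[Z]$ and $B*\widetilde C$ differ by a matrix of finite rank. On an infinite set of indices, the $(a_i,b_j)$ entry of that difference depends only on $a,b$. There the family has template $N*C$ in the frame $A*C'$. ∎

For the rest of this section the limit graph is tame, with neither $\mathcal S_t$ nor $\mathcal L_t$ as a minor. Let $J_n$ be the $n\times n$ matrix with ones immediately below the diagonal and zeros elsewhere.

**Lemma 7.3.** *For some $n$, the matrix $J_n$ does not occur.*

*Proof.* Suppose that $J_{2q-1}$ occurs. Define a symmetric matrix $E$ by $E(a,b)=M(a,b)$ when $|a-b|\ne1$, and $E(a,b)=E(b,a)=M(b,a)$ when $|a-b|=1$ and $a$ is odd.

For any finite $m$, choose terms $u_{a,1},\dots,u_{a,m}$ of each sequence $a$. Give all of them distinct indices, ordered first by the second subscript and then with odd $a$ before even $a$. Add $E(a,b)$ to each entry $A(u_{a,i},u_{b,j})$. This change has rank less than $2q$. It produces the bipartite graph in which, for odd $a$, the vertices $u_{a,i}$ and $u_{b,j}$ are adjacent exactly when $|a-b|=1$ and $i\le j$.

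Recall that the *fundamental graph* of a multigraph with respect to a maximal spanning forest joins each non-forest edge to the forest edges of its fundamental cycle. Fundamental graphs of minors are pivot-minors [15]. Our bipartite graph is the fundamental graph of the $q\times(m+1)$ grid with its first column contracted, with respect to the row edges.

Every tree is a fundamental graph of a planar multigraph, since adding a leaf corresponds to adding an edge in series or in parallel. Choose $q$ so that the $q\times q$ grid has such a multigraph for $\mathcal S_t$ as a minor. As $m$ grows, our bipartite graph has $n\mathcal S_t$ as a pivot-minor for arbitrarily large $n$. Since $q$ is fixed, Lemma 3.3 contradicts tameness. ∎

**Lemma 7.4.** *There is an $n$ such that, for every template that occurs, no vertex of $\Omega$ has $n$ neighbors with distinct rows in $\Omega$.*

*Proof.* Fix $h$, and suppose that $\chi$ has sufficiently many such neighbors. As $\Omega=M+M^T$, we may assume, after reversing the indices if necessary, that many of them have distinct rows in $M$. Put $m=|V(CT_h)|$. Lemma 7.1 and Ramsey's theorem give neighbors $\psi_1,\dots,\psi_m$ of $\chi$ and members $\phi_1,\dots,\phi_m$ of $I$ such that

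- the matrix $(M(\psi_p,\phi_q))$ is stepped, and
- each entry of $M$ among $\chi$, the $\psi_p$ and the $\phi_p$ depends only on the two letters and the relative order of their subscripts.

Number the vertices of $CT_h$ in preorder. Define words by $W_p=y_p\,x\,y'_p$ if $p$ is a leaf, and
$$W_p=y_p\,x\,W_{p_1}\,x\,W_{p_2}\,x\,y'_p$$
if $p$ has children $p_1,p_2$. Represent the $i$th letter of $W_1z_1\cdots z_m$ by the $i$th term of a sequence, using $\chi$ for $x$, $\psi_p$ for $y_p$ and $y'_p$, and $\phi_p$ for $z_p$. Let $G_h$ be the graph induced by these vertices.

Let $X_p$ consist of the vertices of $W_p$ and the vertices $z_q$ with $q$ in the subtree at $p$. Members of $X_p$ represented by the same Greek letter have the same neighbors in $G_h-X_p$. So $X_p$ has cut-rank at most three in $G_h$. It is the union of the sets of its children and at most six further vertices. Hence $G_h$ has rank-width at most 12.

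Let $H$ be the auxiliary graph on $V(G_h)$ consisting of the path along $W_1$ and the edges $y_pz_p$ and $y'_pz_p$. It has $CT_h$ as a graph minor. Its edges fall into four classes: the edges $y_pz_p$, the edges $y'_pz_p$, the path edges starting with $x$, and those ending with $x$.

Consider edges of one class that cross a cut in the same direction. The adjacency matrix in $G_h$ between their ends is stepped. For the first two classes this is the choice of the $\phi_p$, and for the others it follows from $M(\chi,\psi_p)\ne M(\psi_p,\chi)$. So a cut of rank $k$ in $G_h$ is crossed by at most $8(k+1)$ edges of $H$. If $G_h$ has linear rank-width $k$, it follows that $H$ has path-width at most $8(k+1)$.

Thus the graphs $G_h$ have unbounded linear rank-width, contrary to Theorem 6.2. ∎

**Theorem 7.5.** *The connected templates occurring in a tame limit graph have bounded order.*

*Proof.* Let a connected template $N$ occur. We first enlarge it until $\Omega$ has at most one component containing an edge.

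If there are two such components, take a shortest path of coupled pairs joining two of them, with ends $a,b$. Its interior vertices are isolated in $\Omega$. So the restriction $N_0$ of $N$ to this path is symmetric and tridiagonal, with ones next to the diagonal. If a matrix of this form is nonsingular, the off-diagonal corner entries of its inverse are 1. If $N_0$ is singular, then $N_0-a$ is nonsingular, by the three-term recurrence for these determinants.

Work in $N^{(3)}$, and write $\Omega_a$ for row $a$ of $\Omega$.

- If $N_0$ is singular, pivot on the path minus $a$ in the second block, and let $y$ be the copy of $a$ in that block. The row of $y$ on the first block becomes $\Omega_a+\Omega_b$.
- Otherwise pivot on the whole path in the second block. Let $y$ be the copy, in the third block, of an $\Omega$-neighbor $x$ of $a$. Its row on the first block becomes $\Omega_x+\varepsilon\Omega_a+\Omega_b$ for some $\varepsilon\in\{0,1\}$.

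In both cases the first block is unchanged, and the column of $y$ on it is zero. By Lemma 7.2, the first block together with $y$ is a connected template that occurs. In its graph $\Omega$, the vertex $y$ joins the two components. Repeating this proves our assertion.

Now keep only the nontrivial component of $\Omega$, and only one vertex for each distinct row. The resulting graph is connected, has distinct rows, and has at least as many vertices as the original order. Its degrees are bounded by Lemma 7.4. So if the original order is large, it has a long induced path $b_1\cdots b_q$.

Taking $b_p$ from the $p$th block of $N^{(q)}$ shows that $J_q+D$ occurs for some diagonal matrix $D$. Taking the Schur complement of the indices where $D$ is 1 gives $J_s$, where $s$ is the number of zeros on the diagonal of $D$. By Lemma 7.3, $s$ is bounded. Hence $D$ has a long run of ones, and $\mathrm{Id}+J_r$ occurs with $r$ large. So does its inverse, the lower triangular matrix of ones. The graph $\Omega$ of that template is complete, contrary to Lemma 7.4. ∎

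## 8 Growing a Template

A limit graph is *highly connected* if $\kappa(S,T)$ is infinite for every two disjoint infinite sets $S,T$. This section proves the following.

**Theorem 8.1.** *If a connected template of order $\omega>0$ occurs in a highly connected limit graph, then so does a connected template of larger order.*

*Proof.* Suppose not. Take a family with the given template $N$, and let $U$ be its set of terms. Split its indices into two infinite intervals, giving a partition $(S,T)$ of $U$. Then $A[S,T]$ has finite rank, while $k=\kappa(S,T)$ is infinite.

Any sequence in $U$ has a subsequence that lies in one of the original sequences and has monotone indices. Adjoining the other terms with those indices gives a *copy* of the original family, with template $N$ or $N^T$.

Choose a legal frame with the same matrix $A[U]$, and a set $W$ disjoint from $U$, such that $\kappa(S,T)=k$ in the minor given by $A[U\cup W]$. Do this with $|W|$ minimum. We work in this minor, and write $V=U\cup W$. The *trace* of $w\in W$ is $A[w,U]$. A sequence in $W$ is *neutral* if its terms all have the same trace.

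**Claim 8.1.1.** *No nonempty $C\subseteq W$ has $A[C]$ nonsingular and $A[U,C]A[C]^{-1}A[C,U]=0$.*

Otherwise $A$ and $A*C$ agree on $U$. Deleting an element of $C$ from these two matrices gives its two legal removals. One of them preserves $\kappa(S,T)$ by Lemma 3.2, contrary to the choice of $W$.

**Claim 8.1.2.** *The template of a homogeneous family of neutral sequences is the adjacency matrix of a digraph with no directed cycle, and in particular with no loop.*

A shortest directed cycle would give a subfamily whose template $N_1$ is a permutation matrix. Let $M_1,\Omega_1$ be its other two matrices. Let $C$ consist of the first $q$ terms of each of its sequences, and let $E$ be a column of $q$ identity matrices. Then
$$A[C]=B+EM_1E^T,\qquad\text{where }B=N_1^{(q)}.$$
Let $x_1,\dots,x_q$ be the blocks of $B^{-1}E$, and put $s_i=x_1+\dots+x_i$. From $N_1x_i+\Omega_1s_{i-1}=\mathrm{Id}$ we obtain
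$$s_i=N_1^{-1}N_1^Ts_{i-1}+N_1^{-1},\qquad s_0=0.$$
This iterates a permutation of a finite set, so we may choose a finite $q\ge1$ with $s_q=E^TB^{-1}E=0$.

Then $B^{-1}EM_1E^T$ has square zero, so $A[C]$ is nonsingular. Also $A[C]B^{-1}E=E$, whence $E^TA[C]^{-1}E=0$. By neutrality $A[U,C]=\Lambda E^T$ for some matrix $\Lambda$. This contradicts Claim 8.1.1.

**Claim 8.1.3.** *There is a linear order on $S\cup W$ such that, for any distinct $w,w'\in W$, some vertex preceding both is adjacent to exactly one of them.*

Write $r_w(Z)=\operatorname{rank}A[Z,V-Z-w]$. By the choice of $W$, for each $w\in W$ there is a set $Z_w$ with $S\subseteq Z_w\subseteq(S\cup W)-w$ and $r_w(Z_w)<k$. Choose it minimal. Then $\rho(Z_w)=k$. If $w\in Z_u$, submodularity of the rank of submatrices gives
$$r_w(Z_w\cap Z_u)+\rho(Z_w\cup Z_u)\le r_w(Z_w)+\rho(Z_u)<2k.$$
Thus $r_w(Z_w\cap Z_u)<k$, and so $Z_w\subsetneq Z_u$.

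Put $S$ first, and order $W$ by $|Z_w|$. Then all of $Z_w$ precedes $w$. If $w'$ follows $w$, the columns $w$ and $w'$ of $A[Z_w,V-Z_w]$ differ, because deleting the first lowers the rank. This proves the claim.

**Claim 8.1.4.** *No two neutral sequences are coupled.*

Let $z$ be a neutral sequence, and let $p(i,j)$ be the first vertex adjacent to exactly one of $z_i,z_j$. It lies in $W$ and precedes both. Among the three values on a triple of indices, the earliest occurs exactly twice. The pattern $p(i,j)=p(j,l)<p(i,l)$ cannot hold for all triples $i<j<l$ from four indices. So by Ramsey's theorem we may assume that there is a sequence $z'$ satisfying one of the following:

- $z'$ is increasing and $p(i,j)=z'_i$ for $i<j$. We call this a *forward step*. It gives template entry 1 in position $(z',z)$.
- $z'$ is decreasing and $p(i,j)=z'_j$ for $i<j$. We call this a *backward step*. It gives entry 1 in position $(z,z')$.

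In both cases $z'_i$ precedes $z_i$. We may also assume that $z'$ is neutral or has pairwise distinct traces.

Suppose that $u,v$ are coupled neutral sequences. By Claim 8.1.2 they are distinct and $\Omega(u,v)=1$. Put $z^0=u$, and put $z^{p+1}=(z^p)'$ for as long as $z^p$ is neutral.

If some $z^p$ has distinct traces, then a subsequence is coupled with a sequence in $U$. The resulting copy of the original family, together with $v,z^0,\dots,z^p$, has a connected template. By neutrality, $u$ and $v$ are coupled with no member of the copy. So this template has order at least $\omega+2$, a contradiction.

We may therefore assume that $z^0,\dots,z^{\omega+1}$ are neutral and homogeneous, with template $N_2$. We show that its graph $\Omega_2$ is a path. Consecutive sequences are adjacent in $\Omega_2$ by Claim 8.1.2. Let $q\ge p+2$.

Suppose that all steps from $z^p$ to $z^q$ are forward. Since $z^q_i$ precedes $z^{p+1}_i$, it does not distinguish $z^p_i$ from $z^p_j$ for $j>i$. So $N_2(q,p)=0$. Also $N_2(p,q)=0$, since otherwise there would be a directed cycle. The case of backward steps is symmetric.

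Otherwise, for some $s$ with $p\le s\le q-2$, the sequences $z^{s+1}$ and $z^{s+2}$ are monotone in opposite directions. As $z^{s+2}_i$ precedes $z^{s+1}_i$ for every $i$, all of $z^{s+2}$ precedes all of $z^{s+1}$. Hence all of $z^q$ precedes all of $z^{p+1}$. So no term of $z^q$ distinguishes two terms of $z^p$, and again these sequences are not coupled.

Thus $\Omega_2$ is a path on $\omega+2$ vertices. This number is even, so $N_2$ is connected and has order $\omega+2$. This contradiction proves the claim.

By Claim 8.1.4 and Lemma 7.1,

$(**)$ *if only finitely many traces occur in $W_0\subseteq W$, then $A[W_0]$ has finite rank.*

For $j=1,2,3$, a *$j$-chain* consists of sets $Z_0\subseteq S$, $Z_1,\dots,Z_j\subseteq W$ and $Z_{j+1}\subseteq T$ of equal size, with every $A[Z_i,Z_{i+1}]$ nonsingular. A chain of infinite size would yield sequences in $Z_0,\dots,Z_{j+1}$ with consecutive ones coupled. Extend the first and last to copies of the original family in $S$ and $T$. No member of one copy is coupled with a member of the other, so we would have a connected template of order at least $2\omega$.

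Hence, for each $j$, a largest $j$-chain has finite size. Fix one, and put
$$R^j_i=A+A[V,Z_{i+1}]\,A[Z_i,Z_{i+1}]^{-1}A[Z_i,V].$$
This differs from $A$ by finite rank. Its $(x,y)$ entry is 1 exactly when adding row $x$ and column $y$ to $A[Z_i,Z_{i+1}]$ gives a larger nonsingular matrix. By maximality, there are no $v_0\in S$, $v_1,\dots,v_j\in W$ and $v_{j+1}\in T$ with $R^j_i(v_i,v_{i+1})=1$ for all $i$.

Let $W_S$ be the set of $w\in W$ with $R^j_0[S,w]\ne0$ for all three $j$. Let $W_T$ be the set of those with $R^j_j[w,T]\ne0$ for all three $j$. Then $A[S,W-W_S]$ and $A[W-W_T,T]$ have finite rank. In particular $(**)$ applies to $W_0=W-W_S-W_T$. Taking $j=1,2,3$ in turn shows that

- $W_S\cap W_T=\emptyset$,
- $R^2_1[W_S,W_T]=0$, and
- $W_0$ has a partition $(W'_S,W'_T)$ with $R^3_1[W_S,W'_T]=0$ and $R^3_2[W'_S,W_T]=0$.

So each of the nine blocks of
$$A[\,S\cup W_S\cup W'_S,\ T\cup W_T\cup W'_T\,]$$
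has finite rank. This contradicts the fact that $\kappa(S,T)$ is infinite. ∎

## 9 Proof of Theorem 1.3

We need two known results. The first is due to Oum [15, Lemma 5.3].

**Lemma 9.1.** *Let $G$ have rank-width greater than $n\ge1$, and let every pivot-minor with fewer vertices have rank-width at most $n$. If $\rho(X)=r\le n$, then $X$ or its complement has at most $(6^r-1)/5$ vertices.*

The second was proved by Ahn, Hendrey, Kwon and Oum [2] for graphs of large rank-depth. Large rank-width implies large rank-depth [9].

**Lemma 9.2.** *For every $m$, a graph of sufficiently large rank-width has a pivot-minor that is either a path on $2m$ vertices or consists of two cliques $\{u_1,\dots,u_m\}$ and $\{v_1,\dots,v_m\}$ with $u_i$ adjacent to $v_j$ exactly when $i\ge j$.*

*Proof of Theorem 1.3.* Suppose that the graphs with neither $\mathcal S_t$ nor $\mathcal L_t$ as a pivot-minor have unbounded linear rank-width. By Theorem 6.2 they have unbounded rank-width. For each $n$, choose among them a graph $G_n$ of rank-width greater than $n$ with as few vertices as possible. The limit of the $G_n$ is tame, and it is highly connected by Lemma 9.1.

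Pivoting a path on $2m$ vertices on its whole vertex-set inverts its bidiagonal biadjacency matrix, giving a triangular matrix of ones. So either outcome of Lemma 9.2 gives, in a legal frame of the limit, two sequences with $u_i$ adjacent to $v_j$ exactly when $i\ge j$. Hence a connected template of order two occurs. By Theorem 8.1, connected templates of arbitrarily large order occur. This contradicts Theorem 7.5. ∎
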